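\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\re}{Re}

\title[Commuting Toeplitz operators on planar domains]
{Commuting Toeplitz operators with harmonic symbols on the Bergman space of an arbitrary planar domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that two Toeplitz operators with bounded harmonic symbols commute on the Bergman space of a planar domain exactly when both symbols are analytic, both are co-analytic, or a nontrivial linear combination of them is constant. No assumption is made on the connectivity or the boundary of the domain. This settles the problem of extending the 1991 theorem of Axler and \v{C}u\v{c}kovi\'c from the disk to general domains. The proof rests on the positivity of a weighted quadratic form built from the Green function.
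\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Throughout, $\Omega$ is a domain in $\C$, that is, a nonempty connected open set, and $dA$ is Lebesgue area measure. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\Omega)=L^2(\Omega,dA)$. The analytic functions in $L^2(\Omega)$ form the Bergman space $L_a^2(\Omega)$, and $P$ stands for the orthogonal projection onto it. A function $\varphi\in L^\infty(\Omega)$ gives rise to the Toeplitz operator
$$T_\varphi f=P(\varphi f),\qquad f\in L_a^2(\Omega).$$
We use the Wirtinger derivatives $\partial=\partial/\partial z$ and $\dbar=\partial/\partial\ov z$, and we call $\varphi$ co-analytic if $\ov\varphi$ is analytic. If $u$ is harmonic, then $\partial u$ is analytic and $\dbar u$ is co-analytic. On a multiply connected domain, $u$ itself need not be the sum of an analytic and a co-analytic function.

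Brown and Halmos \cite{BH} found that two Toeplitz operators on the Hardy space commute only for the obvious reasons: both symbols are analytic, both are co-analytic, or a nontrivial linear combination of them is constant. On the Bergman space of the unit disk $\D$ this fails for general symbols, since any two radial symbols give commuting operators. Axler and \v{C}u\v{c}kovi\'c \cite{AC} proved that it does hold on $L_a^2(\D)$ for bounded harmonic symbols. The Riemann mapping theorem carries their result to simply connected domains. Their proof, however, uses an invariant mean value property, and hence the transitive action of the automorphism group of $\D$. This leaves the following problem, which goes back to \cite{AC}.

\begin{ques}\label{Q}
Does the Axler--\v{C}u\v{c}kovi\'c description of commuting Toeplitz operators with bounded harmonic symbols hold on $L_a^2(\Omega)$ for every domain $\Omega\subset\C$?
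\end{ques}

\v{C}u\v{c}kovi\'c \cite{C} studied the case of an annulus, where rotations are still available. For an arbitrary bounded domain, Axler, \v{C}u\v{c}kovi\'c and Rao \cite{ACR} showed that a Toeplitz operator commuting with a nonscalar analytic Toeplitz operator has an analytic symbol. This answers Question \ref{Q} when $\Omega$ is bounded and one of the symbols is analytic or co-analytic. For general harmonic symbols the question has, to our knowledge, remained open even for a disk with two round holes.

Other extensions of \cite{AC} concern spaces with many symmetries: see \cite{Z2} for the ball, \cite{CKL1} for the polydisk and \cite{W} for rotation invariant measures on the disk. On $L_a^2(\D)$, semicommutators with harmonic symbols were treated by Zheng \cite{Z1}, and finite sums of products by Guo, Sun and Zheng \cite{GSZ} and by Choe, Koo and Lee \cite{CKL2}. For Hardy spaces of multiply connected domains we refer to \cite{A} and \cite{ADJS}. On the harmonic Bergman space of the disk, Tian, Wang and Zhao \cite{TWZ} recently solved the commutativity problem of Choe and Lee \cite{CL}; finite rank and compactness on that space were then characterized in \cite{CHLZ} and \cite{CH}.

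We adapt the quadratic form method of \cite{TWZ} to domains without symmetry and answer Question \ref{Q} in the affirmative.

\begin{thm}\label{thm:main}
Let $\Omega$ be any domain in $\C$, and let $u$ and $v$ be bounded harmonic functions on $\Omega$. Then $T_uT_v=T_vT_u$ on $L_a^2(\Omega)$ if and only if at least one of the following holds:
\begin{enumerate}
\item[\rm(i)] $u$ and $v$ are both analytic;
\item[\rm(ii)] $u$ and $v$ are both co-analytic;
\item[\rm(iii)] $\alpha u+\beta v$ is constant for some $(\alpha,\beta)\in\C^2\setminus\{(0,0)\}$.
\end{enumerate}
\end{thm}

The domain may be unbounded or infinitely connected, and the symbols need not have any boundary regularity. Theorem \ref{thm:main} follows from a result on sums of semicommutators, which for the disk is contained in \cite{GSZ,CKL2}.

\begin{thm}\label{thm:sum}
Let $u_1,\dots,u_N,v_1,\dots,v_N$ be bounded harmonic functions on a domain $\Omega\subset\C$, and put
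$$S=\sum_{j=1}^N\big(T_{u_jv_j}-T_{u_j}T_{v_j}\big),\qquad
\Theta(z,w)=\sum_{j=1}^N\partial u_j(z)\,\dbar v_j(w).$$
Then $S=0$ on $L_a^2(\Omega)$ if and only if $\Theta=0$ on $\Omega\times\Omega$.
\end{thm}

\begin{cor}\label{cor}
Let $u$ and $v$ be bounded harmonic functions on a domain $\Omega\subset\C$.
\begin{enumerate}
\item[\rm(a)] $T_uT_v=T_{uv}$ if and only if $u$ is co-analytic or $v$ is analytic.
\item[\rm(b)] $T_u$ is normal if and only if $u(\Omega)$ lies on a line.
\end{enumerate}
\end{cor}

Let us explain what we take from \cite{TWZ}. There, commutativity is written as a linear system for products of Taylor coefficients of the symbols. The system is paired with its own solution, damped by a weight so that the resulting quadratic form converges. The decisive point is that the damped form is still positive after symmetrization. In our setting the unknown is $\Theta$, and the kernel of the system is the Green function $G$ of $\Omega$. Formally,
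$$\langle p,Sq\rangle=\int_\Omega\int_\Omega \ov{\Theta(z,w)}\,p(z)\ov{q(w)}\,G(z,w)\,dA(z)\,dA(w).$$
One would like to replace $p(z)\ov{q(w)}$ by $\Theta(z,w)$, but derivatives of bounded harmonic functions need not be square integrable. We therefore damp $\Theta$ in its first variable by a Toeplitz operator $T_h$, where $h$ is positive and superharmonic. (On the disk, $h=1-|z|^2$ gives $T_hz^n=z^n/(n+2)$, a weight on Taylor coefficients.) The main new ingredient is Lemma \ref{lem:positive}, which shows that this damping preserves positivity whatever the shape of the domain. Lemma \ref{lem:estimate} controls the undamped variable. The theorems and the corollary are proved in Section \ref{S3}.

\section{Preliminaries}\label{S2}

In this section $D$ is a bounded domain with $C^\infty$ boundary $bD$, and $P_D$ is its Bergman projection. Let $A^\infty(D)$ be the set of functions in $C^\infty(\ov D)$ that are analytic on $D$, and put
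$$L=\partial\dbar=\tfrac14\Delta .$$
We normalize the Green function $G_D(z,w)$ so that, for $F\in C^\infty(\ov D)$,
$$G_D[F](w)=\int_DG_D(z,w)F(z)\,dA(z)$$
is the unique function in $C^\infty(\ov D)$ that vanishes on $bD$ and satisfies $-LG_D[F]=F$. Recall that $G_D$ is symmetric, is strictly positive on $D\times D$, and increases with $D$.

The first assertion below is the classical expression for the Bergman projection in terms of the Green operator, known as Spencer's formula (see \cite{Bell}).

\begin{lem}\label{lem:projection}
If $F\in C^\infty(\ov D)$, then
\begin{equation}\label{eq:spencer}
F-P_DF=-\partial G_D[\dbar F],
\end{equation}
and so $P_DF\in A^\infty(D)$. Moreover, for $u,v\in C^\infty(\ov D)$ and $p,q\in A^\infty(D)$,
\begin{equation}\label{eq:hankel}
\int_D\big(\ov up-P_D(\ov up)\big)\,\ov{vq}\,dA
=\int_DG_D\big[\,\ov{\partial u}\;p\,\big]\,(\partial\ov v)\,\ov q\,dA .
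\end{equation}
\end{lem}

\begin{proof}
Let $\psi=-G_D[\dbar F]$. Then $\dbar(F-\partial\psi)=0$, so $F-\partial\psi\in A^\infty(D)$. Since $\psi$ vanishes on $bD$, it belongs to $W_0^{1,2}(D)$. Hence $\partial\psi$ is an $L^2$ limit of functions $\partial\phi$ with $\phi\in C_c^\infty(D)$, and each of these is orthogonal to $L_a^2(D)$. This proves \eqref{eq:spencer}.

Taking $F=\ov up$ gives $\ov up-P_D(\ov up)=-\partial\eta$, where $\eta=G_D[\,\ov{\partial u}\;p\,]$. As $\eta=0$ on $bD$ and $\partial\ov q=0$, an integration by parts yields \eqref{eq:hankel}.
\end{proof}

In the next two lemmas, $h\in C^\infty(\ov D)$ is a function with
\begin{equation}\label{eq:h}
h>0\quad\text{and}\quad Lh\leqslant0\qquad\text{on }\ov D.
\end{equation}
For complex-valued $m\in C^\infty(\ov D)$, the product rule gives
\begin{align*}
L(h|m|^2)&=|m|^2Lh+2\re\big[\ov m\,(\partial h\,\dbar m+\dbar h\,\partial m+hLm)\big]+h\big(|\partial m|^2+|\dbar m|^2\big),\\
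L(hm)&=mLh+\partial h\,\dbar m+\dbar h\,\partial m+hLm .
\end{align*}
Substituting the second formula into the first and dropping the term $-|m|^2Lh\geqslant0$, we get
\begin{equation}\label{eq:ground}
L(h|m|^2)\geqslant h\big(|\partial m|^2+|\dbar m|^2\big)+2\re\big[\ov m\,L(hm)\big].
\end{equation}
This is the familiar ground state substitution. Differential inequalities and weights of a similar kind appear in the estimates for $\dbar$ and for the Bergman projection due to Berndtsson \cite{B} and to Berndtsson and Charpentier \cite{BC}. We use \eqref{eq:ground} first to obtain a lower bound.

\begin{lem}\label{lem:positive}
Suppose that $h$ satisfies \eqref{eq:h} and $f\in A^\infty(D)$. Then
$$2\re G_D\big[\,\ov f\,P_D(hf)\big](w)\geqslant G_D\big[h|f|^2\big](w),\qquad w\in D.$$
\end{lem}

\begin{proof}
Put $\psi=-G_D[f\,\dbar h]$ and $m=\psi/h$. Then $m=0$ on $bD$, and by Lemma \ref{lem:projection},
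$$L\psi=f\,\dbar h,\qquad \partial\psi=hf-P_D(hf).$$
Since $h$ is real and $\partial\psi=m\,\partial h+h\,\partial m$,
$$\re(\ov m\,L\psi)=\re(\ov f\,m\,\partial h)=\re(\ov f\,\partial\psi)-h\re(\ov f\,\partial m).$$
Insert this into \eqref{eq:ground} and complete the square:
\begin{align*}
L(h|m|^2)&\geqslant h|\partial m-f|^2+h|\dbar m|^2-h|f|^2+2\re(\ov f\,\partial\psi)\\
&\geqslant -h|f|^2+2\re(\ov f\,\partial\psi)\\
&=h|f|^2-2\re\big(\ov f\,P_D(hf)\big).
\end{align*}
The operator $G_D$ preserves inequalities. Also $G_D[L(h|m|^2)]=-h|m|^2$, because $h|m|^2$ vanishes on $bD$. Therefore
$$G_D\big[h|f|^2\big]-2\re G_D\big[\,\ov f\,P_D(hf)\big]\leqslant-h|m|^2\leqslant0,$$
as required.
\end{proof}

Next we prove an upper bound in the norm
$$\|F\|_{*}=\Big(\int_D\frac{|F|^2}{h}\,dA\Big)^{1/2}.$$
It is essential that the constant depends neither on $D$ nor on $h$. The bounded function $g$ below plays the same role as in Uchiyama's proof of the Carleson embedding theorem by Green's formula.

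\begin{lem}\label{lem:estimate}
Suppose that $h$ satisfies \eqref{eq:h}. Let $g\in C^\infty(\ov D)$ and $\rho=-Lg$ satisfy
$$0\leqslant g\leqslant1,\qquad |\partial g|^2\leqslant\rho .$$
Let $\psi,X,Y,Z,c\in C^\infty(\ov D)$ be such that $\psi=0$ on $bD$, $|c|^2\leqslant\rho$, and
$$L\psi=\partial X+\dbar Y+cZ .$$
Then
$$\|\sqrt\rho\,\psi\|_*\leqslant3\big(\|X\|_*+\|Y\|_*+\|Z\|_*\big).$$
\end{lem}

\begin{proof}
Let $m=\psi/h$, and set
$$E=\|\sqrt\rho\,\psi\|_*,\qquad s=\|X\|_*+\|Y\|_*+\|Z\|_*,\qquad
J=\int_Dgh\big(|\partial m|^2+|\dbar m|^2\big)\,dA .$$
Both $h|m|^2$ and its gradient vanish on $bD$. Thus Green's formula and \eqref{eq:ground} give
$$E^2=-\int_D(Lg)\,h|m|^2\,dA=-\int_Dg\,L(h|m|^2)\,dA\leqslant-J-2\re\int_Dg\,\ov m\,L\psi\,dA .$$
Integrating by parts, we have $-\int_Dg\,\ov m\,L\psi\,dA=\mathrm I_1+\mathrm I_2$, where
$$\mathrm I_1=\int_Dg\,(X\,\partial\ov m+Y\,\dbar\ov m)\,dA,\qquad
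\mathrm I_2=\int_D\ov m\,(X\,\partial g+Y\,\dbar g-gcZ)\,dA .$$
Note that $|\partial\ov m|=|\dbar m|$ and $|\dbar\ov m|=|\partial m|$. The inequality $2xy\leqslant hx^2+y^2/h$ and the bounds $0\leqslant g\leqslant1$ show that
$$2|\mathrm I_1|\leqslant J+\|X\|_*^2+\|Y\|_*^2\leqslant J+s^2 .$$
Each of $|\partial g|$, $|\dbar g|$ and $|gc|$ is at most $\sqrt\rho$, so $|\mathrm I_2|\leqslant Es$ by the Cauchy--Schwarz inequality. Altogether $E^2\leqslant s^2+2Es$, whence $E\leqslant(1+\sqrt2)s\leqslant3s$.
\end{proof}

Now let $\Omega$ be an arbitrary domain. Choose bounded domains $\Omega_n$ with $C^\infty$ boundary such that
$$\ov{\Omega}_n\subset\Omega_{n+1},\qquad\bigcup_{n\geqslant1}\Omega_n=\Omega .$$
We abbreviate $G_{\Omega_n}$ to $G_n$. For $F\in L^2(\Omega)$, let $P_nF$ equal $P_{\Omega_n}(F|_{\Omega_n})$ on $\Omega_n$ and $0$ on $\Omega\setminus\Omega_n$. The last lemma is standard.

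\begin{lem}\label{lem:exhaustion}
If $F_n\to F$ in $L^2(\Omega)$, then $P_nF_n\to PF$ in $L^2(\Omega)$.
\end{lem}

\begin{proof}
Since $\|P_n\|\leqslant1$, we may take $F_n=F$. Let $V_n$ be the closed subspace of functions in $L^2(\Omega)$ that are analytic on $\Omega_n$. The orthogonal projection of $F$ onto $V_n$ is $P_nF+\mathbf 1_{\Omega\setminus\Omega_n}F$. The subspaces $V_n$ decrease to $L_a^2(\Omega)$, so these projections converge to $PF$. Finally, $\mathbf 1_{\Omega\setminus\Omega_n}F\to0$ in $L^2(\Omega)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:sum}}\label{S3}

We begin with the result on sums, from which everything else follows.

\begin{proof}[Proof of Theorem \ref{thm:sum}]
The sufficiency is linear algebra. The expression $B(u,v)=T_{uv}-T_uT_v$ is bilinear, and it vanishes if $u$ is co-analytic or $v$ is analytic. After renumbering, let $\partial u_1,\dots,\partial u_r$ be a basis (possibly empty) of the span of all the $\partial u_j$, and write $\partial u_j=\sum_{k=1}^rc_{jk}\,\partial u_k$. Then $u_j-\sum_kc_{jk}u_k$ is co-analytic. With $\widetilde v_k=\sum_jc_{jk}v_j$, it follows that
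$$S=\sum_{k=1}^rB(u_k,\widetilde v_k),\qquad
\Theta(z,w)=\sum_{k=1}^r\partial u_k(z)\,\dbar\widetilde v_k(w).$$
If $\Theta=0$, then every $\widetilde v_k$ is analytic by linear independence, and so $S=0$.

For the necessity, assume that $S=0$. Introduce the analytic functions
$$a_j=\partial u_j,\qquad b_j=\partial\ov v_j,$$
so that $\Theta(z,w)=\sum_ja_j(z)\ov{b_j(w)}$. We proceed in five steps.

\medskip
\textbf{Step 1. The weight.}
Multiplying all symbols by a small positive constant, we may suppose that $\sum_j(|u_j|^2+|v_j|^2)\leqslant\frac12$ on $\Omega$. Define
\begin{align*}
g&=1-\sum_{j=1}^N\big(|u_j|^2+|v_j|^2\big),\\
\rho&=-Lg=\sum_{j=1}^N\big(|\partial u_j|^2+|\partial\ov u_j|^2+|\partial v_j|^2+|\partial\ov v_j|^2\big).
\end{align*}
Since $\partial|u|^2=\ov u\,\partial u+u\,\partial\ov u$, the Cauchy--Schwarz inequality gives $|\partial g|^2\leqslant2(1-g)\rho$. Thus
\begin{equation}\label{eq:g}
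0\leqslant g\leqslant1,\qquad|\partial g|^2\leqslant\rho,\qquad|a_j|^2\leqslant\rho,\qquad|b_j|^2\leqslant\rho .
\end{equation}
If $\rho\equiv0$, then $\Theta=0$ and we are done. Otherwise, choose $\mu\in C_c^\infty(\Omega)$ with $0\leqslant\mu\leqslant\rho$ and $\mu\not\equiv0$. Discarding finitely many $\Omega_n$, we may assume that $\mu$ is supported in $\Omega_1$. Put $h_n=G_n[\mu]$.

The function $g-G_n[\rho]$ is harmonic on $\Omega_n$ and nonnegative on $b\Omega_n$. Hence
$$0<h_n\leqslant G_n[\rho]\leqslant g\leqslant1\qquad\text{on }\Omega_n .$$
The functions $h_n$ therefore increase to a function $h$ on $\Omega$ with $0<h\leqslant1$. For $n\geqslant k$ the difference $h_n-h_k$ is harmonic on $\Omega_k$, and by Harnack's theorem so is $h-h_k$. Consequently $h\in C^\infty(\Omega)$ and $Lh=-\mu\leqslant0$. In particular, $h$ satisfies \eqref{eq:h} on every $\ov\Omega_n$. By the symmetry of $G_n$,
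$$\int_{\Omega_n}h_n\rho\,dA=\int_{\Omega_n}\mu\,G_n[\rho]\,dA\leqslant\int_\Omega\mu\,dA,$$
and monotone convergence yields
\begin{equation}\label{eq:M}
M:=\Big(\int_\Omega h\rho\,dA\Big)^{1/2}<\infty .
\end{equation}

Let $\mathcal H$ be the Hilbert space of analytic functions $f$ on $\Omega$ with
$$\|f\|_{\mathcal H}^2=\int_\Omega h|f|^2\,dA<\infty .$$
Because $h\leqslant1$, we have $L_a^2(\Omega)\subset\mathcal H$, and $hf\in L^2(\Omega)$ for every $f\in\mathcal H$. By \eqref{eq:g} and \eqref{eq:M}, all $a_j$ and $b_j$ belong to $\mathcal H$ and have norm at most $M$.

\medskip
\textbf{Step 2. $L_a^2(\Omega)$ is dense in $\mathcal H$.}
Let $f\in\mathcal H$ be orthogonal in $\mathcal H$ to $L_a^2(\Omega)$; this means that $P(hf)=0$. Apply Lemma \ref{lem:positive} on $\Omega_n$, multiply by $\mu(w)$, and integrate in $w$. Using the symmetry of $G_n$ and the inequalities $h_1\leqslant h_n\leqslant h$, we find
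\begin{align*}
\int_{\Omega_1}h_1h|f|^2\,dA\leqslant\int_{\Omega_n}h_nh|f|^2\,dA
&\leqslant2\re\int_{\Omega_n}h_n\,\ov f\,P_n(hf)\,dA\\
&\leqslant2\,\|hf\|\,\|P_n(hf)\| .
\end{align*}
The last expression tends to $0$ by Lemma \ref{lem:exhaustion}. So $f$ vanishes on $\Omega_1$, and hence on $\Omega$.

\medskip
\textbf{Step 3. The quadratic form and a uniform bound.}
For $1\leqslant i,j\leqslant N$, set $p_{i,n}=P_n(ha_i)$, and define on $\Omega_n$
$$\eta_{ij,n}=G_n[\,\ov a_j\,p_{i,n}],\qquad U_{i,n}=\sum_{j=1}^Nb_j\,\eta_{ij,n}.$$
By Lemma \ref{lem:projection}, the restrictions of all these functions to $\Omega_n$ extend smoothly to $\ov\Omega_n$. Our quadratic form is
$$\mathcal Q_n=\sum_{i=1}^N\int_{\Omega_n}U_{i,n}\,\ov b_i\,dA .$$
We claim that, for all $i$ and $n$,
\begin{equation}\label{eq:U}
\Big(\int_{\Omega_n}\frac{|U_{i,n}|^2}{h}\,dA\Big)^{1/2}\leqslant12NM .
\end{equation}

To see this, we apply Lemma \ref{lem:estimate} twice with $D=\Omega_n$, as \eqref{eq:g} permits. Observe that $\|ha_i\|_*\leqslant\|a_i\|_{\mathcal H}\leqslant M$. The function $\psi_i=-G_n[\dbar(ha_i)]$ vanishes on $b\Omega_n$ and satisfies $L\psi_i=\dbar(ha_i)$. Taking $Y=ha_i$ and $X=Z=c=0$, we get
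$$\|\sqrt\rho\,\psi_i\|_*\leqslant3M .$$
By \eqref{eq:spencer}, $p_{i,n}=ha_i-\partial\psi_i$ on $\Omega_n$. Since $\partial\ov a_j=0$, it follows that
$$L\eta_{ij,n}=-\ov a_j\,p_{i,n}=\partial(\ov a_j\psi_i)-\ov a_j\,ha_i .$$
Now take $X=\ov a_j\psi_i$, $Y=0$, $c=-\ov a_j$ and $Z=ha_i$. Then $\|X\|_*\leqslant\|\sqrt\rho\,\psi_i\|_*\leqslant3M$, and so
$$\|b_j\,\eta_{ij,n}\|_*\leqslant\|\sqrt\rho\,\eta_{ij,n}\|_*\leqslant3(3M+M)=12M .$$
Summing over $j$ proves \eqref{eq:U}.

\medskip
\textbf{Step 4. The hypothesis $S=0$ forces $\mathcal Q_n\to0$.}
For $p,q\in L_a^2(\Omega)$, the definition of $S$ gives
$$\langle p,Sq\rangle=\sum_{j=1}^N\big\langle\ov u_jp,\,(I-P)(v_jq)\big\rangle
=\sum_{j=1}^N\big\langle\ov u_jp-P(\ov u_jp),\,v_jq\big\rangle .$$
Fix $i$ and $q\in L_a^2(\Omega)$. Formula \eqref{eq:hankel} on $\Omega_n$ shows that
$$\int_{\Omega_n}U_{i,n}\,\ov q\,dA=\sum_{j=1}^N\big\langle\ov u_jp_{i,n}-P_n(\ov u_jp_{i,n}),\,v_jq\big\rangle;$$
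here the first entry of each inner product vanishes outside $\Omega_n$. By Lemma \ref{lem:exhaustion}, $p_{i,n}\to p_i:=P(ha_i)$ in $L^2(\Omega)$. As $u_j$ is bounded, the same lemma gives $P_n(\ov u_jp_{i,n})\to P(\ov u_jp_i)$. Therefore
\begin{equation}\label{eq:weak}
\lim_{n\to\infty}\int_{\Omega_n}U_{i,n}\,\ov q\,dA=\langle p_i,Sq\rangle=0 .
\end{equation}
Write $b_i=q+(b_i-q)$. From \eqref{eq:U}, \eqref{eq:weak} and the Cauchy--Schwarz inequality,
$$\limsup_{n\to\infty}\Big|\int_{\Omega_n}U_{i,n}\,\ov b_i\,dA\Big|\leqslant12NM\,\|b_i-q\|_{\mathcal H}.$$
By Step 2, the right-hand side can be made arbitrarily small by the choice of $q$. Hence
\begin{equation}\label{eq:zero}
\lim_{n\to\infty}\mathcal Q_n=0 .
\end{equation}

\medskip
\textbf{Step 5. Positivity of $\mathcal Q_n$.}
Fix $w\in\Omega_n$, and consider the analytic function
$$\Theta_w=\Theta(\cdot,w)=\sum_{i=1}^N\ov{b_i(w)}\,a_i .$$
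We have $\ov{\Theta_w}=\sum_jb_j(w)\,\ov a_j$ and $P_n(h\Theta_w)=\sum_i\ov{b_i(w)}\,p_{i,n}$. Consequently,
$$\sum_{i=1}^NU_{i,n}(w)\,\ov{b_i(w)}=\sum_{i,j=1}^N\ov{b_i(w)}\,b_j(w)\,\eta_{ij,n}(w)
=G_n\big[\,\ov{\Theta_w}\,P_n(h\Theta_w)\big](w).$$
Apply Lemma \ref{lem:positive} to $f=\Theta_w$ at the point $w$, and then integrate over $w\in\Omega_n$. This gives
\begin{align*}
2\re\mathcal Q_n&\geqslant\int_{\Omega_n}\int_{\Omega_n}G_n(z,w)\,h(z)\,|\Theta(z,w)|^2\,dA(z)\,dA(w)\\
&\geqslant\int_{\Omega_1}\int_{\Omega_1}G_1(z,w)\,h(z)\,|\Theta(z,w)|^2\,dA(z)\,dA(w).
\end{align*}
The last integral does not depend on $n$, so it is zero by \eqref{eq:zero}. Since $G_1$ and $h$ are strictly positive, $\Theta$ vanishes on $\Omega_1\times\Omega_1$. The function $\Theta$ is analytic in $z$ and co-analytic in $w$, and $\Omega$ is connected. Thus $\Theta=0$ on $\Omega\times\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
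Each of (i), (ii) and (iii) plainly implies that $T_u$ and $T_v$ commute. Conversely, suppose that they commute. Then
$$(T_{uv}-T_uT_v)+(T_{(-v)u}-T_{-v}T_u)=0,$$
and Theorem \ref{thm:sum} gives
\begin{equation}\label{eq:det}
\partial u(z)\,\dbar v(w)-\partial v(z)\,\dbar u(w)=0,\qquad z,w\in\Omega .
\end{equation}
Let $W_1\subset\C^2$ be the span of the vectors $(\partial u(z),\partial v(z))$, $z\in\Omega$, and let $W_2$ be the span of the vectors $(\dbar u(w),\dbar v(w))$, $w\in\Omega$.

\textbf{Case 1.} One of these spaces is trivial. Then (i) holds if $W_2=\{0\}$, and (ii) holds if $W_1=\{0\}$.

\textbf{Case 2.} Both spaces are nontrivial. By \eqref{eq:det}, every vector of $W_1$ is parallel to every vector of $W_2$, so $W_1$ and $W_2$ are the same complex line. Choose $(\alpha,\beta)\neq(0,0)$ such that $\alpha x+\beta y=0$ for all $(x,y)$ on this line. Then $\partial(\alpha u+\beta v)=\dbar(\alpha u+\beta v)=0$ on $\Omega$, which is (iii).
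\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (a) is Theorem \ref{thm:sum} with $N=1$. For (b), suppose that $T_u$ is normal, and apply Theorem \ref{thm:main} with $v=\ov u$. In cases (i) and (ii), $u$ is constant. In case (iii), $u(\Omega)$ lies in a level set of the nonzero real-linear map $\zeta\mapsto\alpha\zeta+\beta\ov\zeta$, and hence on a line. Conversely, if $u(\Omega)$ lies on a line, then $u=\lambda\varphi+\gamma$ with $\lambda,\gamma\in\C$ and $\varphi$ real-valued and bounded. Since $T_\varphi$ is self-adjoint, $T_u=\lambda T_\varphi+\gamma I$ is normal.
\end{proof}

\begin{remark}
Two further facts are known for bounded harmonic symbols on the disk: a commutator of finite rank is zero \cite{GSZ}, and $T_uT_v=0$ only if $u=0$ or $v=0$ \cite{AhC}. The argument above does not decide whether these two statements hold on every planar domain.
\end{remark}

\end{document}
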